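\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H^{n-1}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathfrak C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Minimizing movements in every dimension]{Minimizing movements for surface diffusion and the Mullins--Sekerka flow in every dimension}
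\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimizing movements; consistency; surface diffusion; Mullins--Sekerka flow; anisotropic perimeter.}
\subjclass[2020]{53E40; 49Q20; 35R35.}

\begin{abstract}
We prove the consistency of three minimizing movements schemes, in every dimension and for every smooth elliptic anisotropy. They are the Cahn--Taylor scheme for surface diffusion, its $H^{-1/2}$ analogue, which Kubin, La Manna and Pasqualetto conjectured to model the Mullins--Sekerka flow, and the Luckhaus--Sturzenhecker scheme for the latter flow. Starting from a $C^{2,\alpha}$ set, each step has exactly one minimizer, and the discrete flow converges in $C^{2,\beta}$, $\beta<\alpha$, for as long as the solution stays regular. For smooth solutions the error is $O(h)$. In the first two schemes each step is confined to a tubular neighborhood of fixed width. We show that without this constraint they are inconsistent in every dimension.
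\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Almgren, Taylor and Wang \cite{ATW} and Luckhaus and Sturzenhecker \cite{LS} introduced implicit time discretization as a way to construct geometric flows by successive minimization. The first question about such an algorithm is whether it is consistent, that is, whether it returns the classical solution as long as there is one. For the mean curvature flow this follows from the comparison principle. For the volume-preserving mean curvature flow it was proved by Julin and Niinikoski \cite{JN}. Here we answer the question for the two standard gradient flows of the perimeter of higher order.

Let $n\ge2$ and let $\varphi\in C^\infty(\R^n\setminus\{0\})$ be a norm such that $\nabla^2\varphi(\nu)$ is positive definite on $\nu^\perp$ for every $\nu\neq0$. We write $P_\varphi(E)=\int_{\pa^*E}\varphi(\nu_E)\,d\Ha$ for the anisotropic perimeter and $\kappa_E^\varphi=\Div_\tau\nabla\varphi(\nu_E)$ for the anisotropic mean curvature. Both flows have the form
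\begin{equation}\label{flow}
V_t=-\Lambda_{E_t}\kappa^\varphi_{E_t}\quad\text{on }\pa E_t,
\end{equation}
where $V_t$ is the outer normal velocity and $\Lambda_E$ is the operator associated with a quadratic form $D_E$ on $\pa E$. The choice
\begin{equation}\label{SD}
D_E(f)=\int_{\pa E}|\nabla_\tau f|^2\,d\Ha
\end{equation}
gives \emph{surface diffusion}, $V_t=\Delta_{\pa E_t}\kappa^\varphi_{E_t}$. The squared $H^{1/2}$ seminorm
\begin{equation}\label{MS}
D_E(f)=\min\Big\{\int_{\R^n}|\nabla U|^2\,dx:\ U\in H^1_{\rm loc}(\R^n),\ U=f\text{ on }\pa E\Big\}
\end{equation}
gives the \emph{Mullins--Sekerka flow}, in which $V_t$ is the jump of the normal derivative of the harmonic extension of $\kappa^\varphi_{E_t}$. The first equation describes a solid whose atoms migrate along its surface \cite{Mu}, and the second describes two phases that exchange mass through the bulk \cite{MuSe}. For the classical short-time theory see \cite{EMS} and \cite{CHY,ES}, respectively. Neither equation has a comparison principle. Under surface diffusion a boundary may touch itself \cite{GI} or pinch off \cite{Wh} in finite time.

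Given a time step $h>0$ and a set $E$, the algorithms we consider choose the next set by minimizing
\begin{equation}\label{Fh}
F\mapsto\cF_h(F,E):=P_\varphi(F)+\frac1{2h}d^2(F;E).
\end{equation}
For surface diffusion, Cahn and Taylor \cite{CT} proposed in 1994 the function
\begin{equation}\label{dproj}
d(F;E)=\sup_{D_E(f)\le1}\int_{\R^n}f(\pi_{\pa E}(x))\,(\chi_F(x)-\chi_E(x))\,dx,
\end{equation}
where $D_E$ is given by \eqref{SD} and $\pi_{\pa E}$ is the nearest point projection. The first consistency theorem for this scheme is due to Cicalese, Fusco, Julin and Kubin \cite{CFJK}. They treat the Euclidean perimeter, $n\le3$ and $C^5$ initial sets, and require $F\Delta E$ to lie in a $\delta$-neighborhood of $\pa E$. They point out that their regularity argument is limited to low dimensions, and that the convergence of the unconstrained scheme in $\R^n$ is unknown. The planar anisotropic case, with elasticity, is treated in \cite{Kub}. Kubin, La Manna and Pasqualetto \cite{KLP} showed that \eqref{dproj} with $L^2$ test functions models the volume-preserving anisotropic curvature flow in the plane. They conjectured that $H^{1/2}$ test functions produce the Mullins--Sekerka flow.

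An older algorithm for the Mullins--Sekerka flow, posed in \cite{LS} in a bounded container, has no such constraint and uses the ambient $H^{-1}$ distance
\begin{equation}\label{dLS}
d(F;E)=\sup_{\|\nabla f\|_{L^2(\R^n)}\le1}\int_{\R^n}f\,(\chi_F-\chi_E)\,dx.
\end{equation}
For the Euclidean perimeter in low dimensions, its limits are weak solutions \cite{Ro,HS}, and there is a weak--strong uniqueness principle \cite{FHLS}. This approach gives convergence in $L^1$, but no uniform regularity of the discrete sets.

The aim of this work is to prove the consistency of all three schemes, for every $n\ge2$ and every $\varphi$ as above. The main results are Theorems \ref{thm:exist}, \ref{thm:main} and \ref{thm:counter}.

Theorem \ref{thm:exist} uses the schemes to construct a regular solution of \eqref{flow} from any bounded $C^{2,\alpha}$ set. Theorem \ref{thm:main} concerns any compact time interval on which a regular solution exists. It states that for small $h$ every step has a unique minimizer, and that the discrete flow converges in $C^{2,\beta}$ for every $\beta<\alpha$. If the solution is smooth, the error in $C^{2,\beta}$ is $O(h)$. This proves the conjecture of \cite{KLP}, with the seminorm \eqref{MS}, and removes the restriction on the dimension in \cite{CFJK}. Theorem \ref{thm:counter} gives a smooth bounded set from which the unconstrained Cahn--Taylor scheme cannot converge to the solution. So the constraint used in \cite{CFJK,KLP} is necessary. We make no claim about the schemes after the first singularity.

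The proofs in \cite{CFJK,Kub,KLP} start from a minimizer and show that it is an almost minimizer of the perimeter, uniformly in $h$. This is where the dimension enters. We argue in the opposite direction and use no regularity theory for minimizers. We first construct regular solutions of the discrete Euler--Lagrange equations, viewed as perturbations of the implicit Euler method. We then prove that each of them is the only minimizer among all admissible sets of finite perimeter. The second part rests on an interpolation inequality for arbitrary sets, Lemma \ref{lem:interp}, which holds in every dimension.

Two tools are adapted from earlier work. Lemma \ref{lem:schauder} is a discrete form of the maximal regularity of Da Prato and Grisvard \cite{DG}; see also \cite{AS}. The excess \eqref{excess} and the slicing used to estimate it come from the relative entropy method \cite{FH,FHLS}. For the passage from stability to local minimality by means of regularity theory, see \cite{AFM}.

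\section{Notation and preliminary results}

Sets are identified up to null sets. We denote by $d_E$ the signed distance from $\pa E$, negative in $E$, and by $B_E$ the second fundamental form. The symmetric bilinear form associated with $D_E$ is $D_E(\cdot,\cdot)$. We fix $\alpha\in(0,1)$ and set
\[
m=4\ \text{ in case \eqref{SD}},\qquad m=3\ \text{ in case \eqref{MS}},\qquad \gamma=2+\alpha-m<0 .
\]
Thus $m$ is the order of \eqref{flow}.

\subsection{Functional spaces}
Let $M$ be the boundary of a bounded open smooth set. For $s\in\R$ we write $\|\cdot\|_s$ for the norm of the H\"older--Zygmund space $C^s_*(M)=B^s_{\infty,\infty}(M)$, which is the H\"older space $C^s(M)$ if $s>0$ is not an integer. For these spaces and for pseudodifferential operators we refer to \cite[Chapters 7 and 13]{Tay}. Splitting into low and high frequencies gives
\begin{equation}\label{holder}
\|\eta\|_{C^s}\le C\,t^{(2+\alpha-s)/m}\big(\|\eta\|_{2+\alpha}+t^{-1}\|\eta\|_\gamma\big)\qquad(0\le s<2+\alpha,\ t>0).
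\end{equation}

\subsection{Graphs over a reference hypersurface}
Define $X(y,r)=y+s(y,r)\nu_M(y)$, where $\int_0^{s(y,r)}\det(I+tB_M(y))\,dt=r$. For a small $r_M>0$, the map $X$ is a smooth diffeomorphism of $M\times[-r_M,r_M]$ onto a collar of $M$, and it carries the product measure to the Lebesgue measure. We denote its inverse by $(p,r)$. Given $K_0>0$, let
\[
\cC=\{\rho\in C^2(M):\ \|\rho\|_\infty<r_M/2,\ \|\rho\|_{C^2}<K_0\}.
\]
For $\rho\in\cC$ we put $X_\rho(y)=X(y,\rho(y))$ and $r_\rho=r-\rho\circ p$. We call $E_\rho$ the bounded open set with boundary $X_\rho(M)$ that equals $\{r_\rho<0\}$ in the collar. By approximation, every bounded open $C^2$ set is of this form for some $M$ and $K_0$. There is $r_0\in(0,1)$ such that all sets $E_\rho$, $\rho\in\cC$, satisfy the interior and exterior ball conditions with radius $2r_0$. Constants $c,C$ may depend on $n,\varphi,\alpha,M,K_0$; any further dependence is displayed.

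By the coarea formula, the area element of $X_\rho$ is $\sigma_\rho=|\nabla r_\rho|\circ X_\rho$. The anisotropic mean curvature has the form
\[
\kappa(\rho):=\kappa^\varphi_{E_\rho}\circ X_\rho=L_\rho\rho+b(\cdot,\rho,\nabla\rho),\qquad L_\rho=-A(\cdot,\rho,\nabla\rho):\nabla^2,
\]
where $A$ and $b$ are smooth and $A$ is positive definite.

\subsection{The operator \texorpdfstring{$\Lambda_\rho$}{Lambda}}
We identify functions on $\pa E_\rho$ with functions on $M$ through $X_\rho$, and define the distribution $\Lambda_\rho u$ on $M$ by $\langle\Lambda_\rho u,f\rangle=D_{E_\rho}(u,f)$. If $\rho$ is smooth, $\Lambda_\rho$ is a classical pseudodifferential operator of order $m-2$. Its principal symbol is $\sigma_\rho|\xi|^2$ if $m=4$ and $2\sigma_\rho|\xi|$ if $m=3$, with $|\xi|$ measured in the metric induced by $X_\rho$. For general $\rho$ we have the following lemma, proved in the appendix.

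\begin{lemma}\label{lem:op}
Let $\rho,\tilde\rho\in\cC$.
\begin{enumerate}
\item[(i)] The operator $\Lambda_\rho$ extends to H\"older continuous functions, independently of the exponent, and
\[
\|\Lambda_\rho u\|_\gamma\le C\|u\|_\alpha,\qquad\|(\Lambda_\rho-\Lambda_{\tilde\rho})u\|_\gamma\le C\|\rho-\tilde\rho\|_{C^2}\|u\|_\alpha .
\]
\item[(ii)] For $g\in C^\alpha(M)$ there is exactly one $u\in C^\alpha(M)$ with $u+\Lambda_\rho u=g$. If $m=3$, then $\|u\|_{1+\alpha}\le C\|g\|_\alpha$. If $m=4$, then $\|u\|_{1+s}\le C(s)\|g\|_\infty$ for all $s\in(0,1)$.
\end{enumerate}
\end{lemma}

Applying (i) with a smaller exponent, we see that
\begin{equation}\label{weakcont}
\rho_i\to\rho\text{ in }C^2,\quad u_i\to u\text{ in }C^0,\quad\sup_i\|u_i\|_\alpha<\infty\quad\Longrightarrow\quad\Lambda_{\rho_i}u_i\to\Lambda_\rho u\ \text{ in }\mathcal D'(M).
\end{equation}
Set $\cN(\rho)=\Lambda_\rho\kappa(\rho)$ and $\cA_\rho=\Lambda_\rho L_\rho$. By (i), the operator $\cA_\rho:C^{2,\alpha}\to C^\gamma_*$ and the distribution $\Lambda_\rho b(\cdot,\rho,\nabla\rho)\in C^\gamma_*$ are bounded Lipschitz functions of $\rho\in\cC$, for the $C^2$ norm. Hence there is $C_1$ such that, for $\rho,\tilde\rho,\rho_*\in\cC\cap C^{2,\alpha}$ and $e=\rho-\tilde\rho$,
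\begin{align}
\|\cN(\rho)-\cA_{\rho_*}\rho\|_\gamma&\le C_1\big(1+\|\rho-\rho_*\|_{C^2}\|\rho\|_{2+\alpha}\big),\label{N1}\\
\|\cN(\rho)-\cN(\tilde\rho)-\cA_{\rho_*}e\|_\gamma&\le C_1\|\rho-\rho_*\|_{C^2}\|e\|_{2+\alpha}+C_1(1+\|\tilde\rho\|_{2+\alpha})\|e\|_{C^2}.\label{N2}
\end{align}
The normal velocity of $E_{\rho(t)}$ is $\pa_t\rho/\sigma_\rho$, so \eqref{flow} reads $\pa_t\rho+\cN(\rho)=0$.

\begin{definition}\label{def:sol}
A family $\{E_t\}_{t\in[0,T]}$ is a \emph{$C^{2,\alpha}$-solution} of \eqref{flow} if every time has a neighborhood $J$ in $[0,T]$ with the following property. For some $M$ and $K_0$ we have $E_t=E_{\bar\rho(t)}$ on $J$, where $\bar\rho:J\to\cC$ is continuous in $C^2$, is bounded in $C^{2,\alpha}$, and satisfies $\pa_t\bar\rho+\cN(\bar\rho)=0$ in the sense of distributions.
\end{definition}

Every classical solution that is uniformly of class $C^{2,\alpha}$ satisfies this definition.

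We shall also use the single layer potential
\[
S_\rho g(x)=\int_M\Gamma(x-X_\rho(y))\,g(y)\,d\Ha_y,
\]
where $\Gamma$ is the fundamental solution of $-\Delta$. We recall its classical properties \cite[Chapter II]{Mir}. The $C^\alpha$ seminorm of $S_\rho g$ is at most $C\|g\|_\infty$. If $g\in C^\alpha$, then $\nabla S_\rho g$ has limits on $\pa E_\rho$ from each side, and
\begin{equation}\label{layer}
\|\nabla S_\rho g\|_{C^\alpha(E_\rho)}+\|\nabla S_\rho g\|_{C^\alpha(\R^n\setminus\overline{E_\rho})}\le C\|g\|_\alpha.
\end{equation}
At a point where $g$ vanishes, both limits equal the integral of $g\nabla\Gamma$, which converges absolutely. If $m=3$ and $\int_Mg=0$, then $S_\rho g$ is the minimizer in \eqref{MS} for its own trace, and $\Lambda_\rho(S_\rho g\circ X_\rho)=g$.

\subsection{An interpolation inequality for sets of finite perimeter}
Let $F=E_\rho$ with $\rho\in\cC$. We define the compactly supported $C^1$ vector field
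\[
Z_F=(1-d_F^2/r_0^2)_+^2\,\nabla\varphi(\nabla d_F).
\]
Since $\nabla^2d_F=B_F(I+d_FB_F)^{-1}$, with $B_F$ evaluated at the projection, we have
\begin{equation}\label{divZ}
|\Div Z_F-\kappa_F^\varphi\circ\pi_{\pa F}|\le C|d_F|\quad\text{in }\{|d_F|<r_0\}.
\end{equation}
The excess of a set $G$ of finite perimeter with respect to $F$ is
\begin{equation}\label{excess}
\begin{split}
\cE(G;F)&:=\int_{\pa^*G}\big(\varphi(\nu_G)-Z_F\cdot\nu_G\big)\,d\Ha\\
&\phantom{:}=P_\varphi(G)-P_\varphi(F)-\int_{\R^n}(\chi_G-\chi_F)\Div Z_F\,dx.
\end{split}
\end{equation}
By ellipticity, $\varphi(\nu')-\nabla\varphi(\nu)\cdot\nu'\ge c|\nu'-\nu|^2$ for all unit vectors $\nu,\nu'$. So the integrand in the first line is at least $c(d_F^2+|\nu_G-\nabla d_F|^2)$ where $|d_F|<r_0$, and at least $c$ elsewhere. For $K\ge1$ we also introduce the weak distance
\[
W_K(G;F)=\sup\Big\{\int_{\R^n}f(\chi_G-\chi_F)\,dx:\ f\in C^1_c(\R^n),\ \|\nabla f\|_{L^2}\le1,\ \|f\|_{C^1}\le K^n\Big\}.
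\]

\begin{lemma}\label{lem:interp}
For every $\eps>0$ there are $v_0>0$ and $C(\eps)$ with the following property. If $F=E_\rho$ with $\rho\in\cC$, if $K\ge1$, and if $G$ is a set of finite perimeter with $|G\Delta F|<v_0$, then
\begin{equation}\label{interp}
\int_{G\Delta F}\min\{K|d_F|,1\}\,dx\le\eps\,\cE(G;F)+C(\eps)K^2\,W_K(G;F)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We abbreviate the two quantities on the right by $\cE$ and $W_K$. All terms are continuous under strict convergence in $BV$, so we may assume that $G$ is smooth and bounded.

We use the coordinates $Y(y,r)=X(y,\rho(y)+r)$ on $M\times(-r_1,r_1)$, with $r_1>0$ small and independent of $\rho$. The map $Y$ preserves volume, $Y^{-1}(F)=\{r<0\}$, and $|r|$ is comparable to $|d_F|\circ Y$. Let $G'=Y^{-1}(G)$, let $\nu$ be its outer normal in the product metric, and let $\nu_r=\nu\cdot e_r$. The fields $\nabla r_\rho/|\nabla r_\rho|$ and $\nabla d_F$ are Lipschitz and agree on $\pa F$. Therefore
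\begin{equation}\label{tilt}
\int_{\pa G'}|\nu-e_r|^2\,d\Ha\le C\cE .
\end{equation}

\textit{Step 1: A height function.}
Let $B$ be the set of $y\in M$ for which $r\mapsto\chi_{G'}(y,r)$ is not nonincreasing. Almost every fiber $\{y\}\times(-r_1,r_1)$ is transversal to $\pa G'$, and the sign of $\nu_r$ alternates along such a fiber. If $y\notin B$, it meets $\pa G'$ at most once. If $y\in B$, it contains $N\ge1$ points with $\nu_r<0$ and at most $2N$ points with $\nu_r>0$.

Let $\Sigma$ be the part of $\pa G'\cap\{\nu_r\ge1/2\}$ lying over $M\setminus B$. By \eqref{tilt}, the set $\pa G'\cap\{\nu_r<1/2\}$ has area at most $C\cE$. The area formula then gives
\[
\Ha(B)+\Ha(\pa G'\setminus\Sigma)\le C\cE .
\]
Fix $\theta\in C_c^\infty((-r_1,r_1);[0,1])$ equal to $1$ on $[-r_1/2,r_1/2]$, and set
\[
w(y)=\int\theta(r)\big(\chi_{G'}(y,r)-\chi_{\{r<0\}}\big)\,dr .
\]
Then $w\in BV(M)$, and $|Dw|$ is bounded by the projection onto $M$ of the measure $|\nu-e_r|\,d\Ha$ on $\pa G'$. Treating $\Sigma$ and its complement separately, we obtain
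\begin{equation}\label{Dw}
|Dw|\le g\,\Ha+\sigma,\qquad\|g\|_{L^2(M)}^2+\sigma(M)\le C\cE,
\end{equation}
for a function $g\ge0$ and a measure $\sigma\ge0$.

\textit{Step 2: An estimate for $w$.}
Let $H(t)=\min\{Kt^2,|t|\}$ and $\lambda=\lambda_0K^{-1/2}$, with $\lambda_0$ small. We work in each of finitely many charts of $M$, with an even mollifier $j_\lambda$. Integration along segments gives $|w-j_\lambda*w|\le\lambda\,k_\lambda*|Dw|$, where $k_\lambda\ge0$ is supported in the ball of radius $\lambda$ and $\|k_\lambda\|_{L^1}\le1$. Since $H(t_1+t_2+t_3)\le C(Kt_1^2+Kt_2^2+|t_3|)$, Young's inequality and \eqref{Dw} yield
\[
\int H(w)\le CK\|j_\lambda*w\|_{L^2}^2+C(K\lambda^2+\lambda)\,\cE .
\]
Here the integrals are taken over compact subsets of the charts that still cover $M$.

Let $\zeta$ be supported in such a subset, with $\|\zeta\|_{L^2}=1$. Then $\int\zeta\,(j_\lambda*w)=\int f(\chi_G-\chi_F)\,dx$, where $f\circ Y$ is $\theta(r)(j_\lambda*\zeta)(y)$ divided by the volume density of the chart. We have $\|\nabla f\|_{L^2}\le C\lambda^{-1}$ and $\|f\|_{C^1}\le C\lambda^{-(n+1)/2}$. Hence $\|j_\lambda*w\|_{L^2}\le C(\lambda_0)K^{1/2}W_K$, and
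\[
\int_MH(w)\le C\lambda_0\,\cE+C(\lambda_0)K^2W_K^2 .
\]

\textit{Step 3: Conclusion.}
For $\ell\le r_1/2$ let $T_\ell=Y(M\times(-\ell,\ell))$, and let $I_\ell$ be the contribution of $T_\ell$ to the left side of \eqref{interp}. If $y\notin B$, the slice of $(G\Delta F)\cap T_\ell$ over $y$ is an interval with an endpoint at $0$ and length at most $|w(y)|$. It contributes at most $CH(w(y))$. A slice over $B$ contributes at most $2\ell$. Thus
\[
I_\ell\le C(\lambda_0+\ell)\,\cE+C(\lambda_0)K^2W_K^2 .
\]
The remaining contribution is at most $v=|(G\Delta F)\setminus T_\ell|$. Multiply $\chi_G-\chi_F$ by a cutoff that vanishes on $T_{\ell/2}$ and equals $1$ outside $T_\ell$. The Sobolev inequality in $BV(\R^n)$ gives $v^{1-1/n}\le C(\ell)(\cE+I_\ell)$, so that $v\le C(\ell)v_0^{1/n}(\cE+I_\ell)$. We conclude by choosing first $\lambda_0$ and $\ell$, and then $v_0$, small enough.
\end{proof}

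\section{First properties of the schemes}

\subsection{Setting of the problem}
For $g\in L^1(\R^n)$, let $[g]_E$ be the supremum in \eqref{dproj} or \eqref{dLS} with $g$ in place of $\chi_F-\chi_E$. The test functions are bounded and Lipschitz. They include the constants, so $d(F;E)<\infty$ forces $|F|=|E|$.

\begin{definition}
Fix $h,\delta>0$ and a bounded open set $E$ of class $C^2$. One step of each scheme minimizes $\cF_h(\cdot,E)$ as follows.
\begin{itemize}
\item[(CT)] The function $d$ is given by \eqref{dproj} and \eqref{SD}. A set $F$ is admissible if $F\Delta E\subset\{|d_E|\le\delta\}$.
\item[(KLP)] The function $d$ is given by \eqref{dproj} and \eqref{MS}, with the same admissible sets.
\item[(LS)] The function $d$ is given by \eqref{dLS}. All sets of finite measure are admissible.
\end{itemize}
A \emph{discrete flow} starting from $E_0$ is a sequence such that $E^h_0=E_0$ and $E^h_{kh}$ minimizes $\cF_h(\cdot,E^h_{(k-1)h})$. We set $E^h_t=E^h_{kh}$ for $t\in[kh,(k+1)h)$.
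\end{definition}

We take $m=4$ for (CT), and $m=3$ for (KLP) and (LS). The parameter $\delta$ plays no role in (LS). That the iteration can be continued, with sets of class $C^2$, is part of what we prove.

\subsection{The Euler--Lagrange equation}
We call a pair $\rho,\rho'\in\cC$ an \emph{$R$-step} if
\[
\|\rho\|_{2+\alpha}\le R,\qquad\|\rho'\|_{2+\alpha}\le R,\qquad\|\rho'-\rho\|_\gamma\le Rh .
\]
We then write $E=E_\rho$, $F=E_{\rho'}$ and $\eta=\rho'-\rho$. By \eqref{holder},
\begin{equation}\label{etasmall}
\|\eta\|_{C^s}\le CR\,h^{(2+\alpha-s)/m}\qquad(0\le s\le2).
\end{equation}
In particular,
\begin{equation}\label{omega}
\omega(\eta):=\|\eta\|_{C^2}+h^{-1}\|\eta\|_\alpha\|\eta\|_{C^{4-m}}\le C(R)\,h^{\alpha/m}.
\end{equation}

For small $h$, the boundary $\pa F$ is the normal graph of a function $\psi$ over $\pa E$. Indeed, $r_\rho(X_\rho(y)+t\nu_E)=t\,g(y,t)$, where $g$ is bounded in $C^1$ and $g(\cdot,0)=\sigma_\rho\ge c$. So $\psi$ is determined by
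\begin{equation}\label{psi}
\psi\,g(\cdot,\psi)=\eta\circ\vartheta,\qquad\vartheta:=p(X_\rho+\psi\nu_E).
\end{equation}
The implicit function theorem gives a solution that is bounded in $C^1$, and then \eqref{psi} shows that
\begin{equation}\label{psiest}
\|\psi\|_{C^s}+\|\vartheta-{\rm id}\|_{C^s}\le C\|\eta\|_{C^s}\qquad(0\le s\le1).
\end{equation}
In particular, $\vartheta$ is a $C^1$ diffeomorphism of $M$.

\begin{definition}
For (CT) and (KLP), an $R$-step is \emph{critical} if $u=\kappa(\rho')\circ\vartheta$ is Lipschitz and
\begin{equation}\label{EL}
\int_{\R^n}f\circ\pi_{\pa E}\,(\chi_F-\chi_E)\,dx=-hD_E(u,f)\quad\text{for all Lipschitz }f .
\end{equation}
Its \emph{potential} is $U=u\circ\pi_{\pa E}$, defined on $\{|d_E|<r_0\}$. For (LS), an $R$-step is \emph{critical} if $|F|=|E|$ and, for some constant $c_0$, the \emph{potential} $U=c_0-h^{-1}\Gamma*(\chi_F-\chi_E)$ equals $\kappa^\varphi_F$ on $\pa F$.
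\end{definition}

In all cases $U=\kappa_F^\varphi$ on $\pa F$. Moreover $[\cdot]_E$ is dual to a Hilbert seminorm, and the Riesz representative of $\chi_F-\chi_E$ is $-hu$, respectively $-hU$. Expanding the square, we find for every admissible $G$ with $d(G;E)<\infty$ (and $\delta<r_0$) that
\begin{equation}\label{square}
\frac{d^2(G;E)-d^2(F;E)}{2h}=\frac{[\chi_G-\chi_F]_E^2}{2h}-\int_{\R^n}U(\chi_G-\chi_F)\,dx .
\end{equation}

The next lemma writes the Euler--Lagrange equation as a small perturbation of the implicit Euler method for \eqref{flow}.

\begin{lemma}\label{lem:step}
Let $h$ be small, depending on $R$. For each scheme, one can associate with every $R$-step a distribution $\cR(\rho,\rho')$ so that the following hold.
\begin{enumerate}
\item[(i)] We have $\|\cR(\rho,\rho')\|_\gamma\le C(R)h^{\alpha/m}$. For fixed $\rho$ and $h$, the map $\rho'\mapsto\cR(\rho,\rho')$ is continuous from the $C^2$ topology to $\mathcal D'(M)$.
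\item[(ii)] If
\begin{equation}\label{euler}
\frac{\rho'-\rho}h+\cN(\rho')=\cR(\rho,\rho'),
\end{equation}
then the step is critical, $\Lip U\le C(R)h^{-1/m}$, and $\|\cR(\rho,\rho')\|_\gamma\le C(R)\,\omega(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof constants may depend on $R$. We write $\kappa'=\kappa(\rho')$, so that $\|\kappa'\|_\alpha\le C$.

\textit{Step 1: The projected volume.}
The left side of \eqref{EL} equals $\int_Mf\mu$, where
\[
\mu=\sigma_\rho\int_0^\psi\det(I+tB_E)\,dt .
\]
Since $B_E$ is bounded in $C^\alpha$, we have $\|\mu\|_{C^s}\le C\|\eta\|_{C^s}$ for $s=0$ and $s=\alpha$. We claim that
\begin{equation}\label{mueta}
\|\mu-\eta\|_\gamma\le C\|\eta\|_\infty\|\eta\|_{C^{4-m}} .
\end{equation}
By \eqref{psi}, $\mu=\eta\circ\vartheta+O(\|\eta\|_\infty^2)$. Hence $\|\mu-\eta\|_\infty\le C\|\eta\|_\infty\|\eta\|_{C^1}$, which settles the case $m=3$. For $m=4$, take $f\in C^\infty(M)$ and integrate along the normals to $\pa E$:
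\begin{align*}
\Big|\int_Mf(\eta-\mu)\Big|&=\Big|\int_{\R^n}(f\circ p-f\circ p\circ\pi_{\pa E})(\chi_F-\chi_E)\,dx\Big|\\
&\le C\|\psi\|_\infty\int_{\{|d_E|\le\|\psi\|_\infty\}}|\nabla f|\circ p\,dx\le C\|\eta\|_\infty^2\|\nabla f\|_{L^1(M)}.
\end{align*}
The dual of $W^{1,1}(M)$ embeds in $C_*^{-1}\subset C_*^{\alpha-2}$, so \eqref{mueta} follows.

\textit{Step 2: The schemes {\rm(CT)} and {\rm(KLP)}.}
Equation \eqref{EL} reads $\mu/h+\Lambda_\rho(\kappa'\circ\vartheta)=0$. The difference $\kappa'\circ\vartheta-\kappa'$ need not be small in $C^\alpha$, so we move the composition onto a more regular function. For an arbitrary $R$-step we define
\[
u=(1+\Lambda_\rho)^{-1}(\kappa'\circ\vartheta-\mu/h)
\]
and
\[
\cR=\frac{\eta-\mu}h+(\Lambda_{\rho'}-\Lambda_\rho)\kappa'+(1+\Lambda_\rho)(u\circ\vartheta^{-1}-u)+(\kappa'\circ\vartheta-\kappa').
\]
By substitution,
\begin{equation}\label{equiv}
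\eta/h+\cN(\rho')-\cR=(1+\Lambda_\rho)(\kappa'-u\circ\vartheta^{-1}).
\end{equation}
Lemma \ref{lem:op}(ii) gives $\|u\|_{1+\alpha}\le C(1+h^{-1}\|\eta\|_{C^{4-m}})$. The fundamental theorem of calculus and \eqref{psiest} then give
\[
\|u\circ\vartheta^{-1}-u\|_\alpha\le C\|u-u\circ\vartheta\|_\alpha\le C\|u\|_{1+\alpha}\|\eta\|_\alpha\le C\omega(\eta).
\]
Together with \eqref{mueta} and Lemma \ref{lem:op}(i), this bounds the first three terms of $\cR$ by $C\omega(\eta)$ in $C^\gamma_*$. The fourth is bounded in $L^\infty$ by $C\|\eta\|_\infty^\alpha\le Ch^{\alpha/m}$. The continuity in (i) follows from \eqref{weakcont} and from Lemma \ref{lem:op}(ii) with a smaller exponent.

Suppose now that \eqref{euler} holds. By \eqref{equiv} and the injectivity of $1+\Lambda_\rho$, we have $u=\kappa'\circ\vartheta$, and the definition of $u$ becomes \eqref{EL}. The fourth term of $\cR$ now equals $u-u\circ\vartheta^{-1}$, so $\|\cR\|_\gamma\le C\omega(\eta)$. If $m=3$, then
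\[
\Lip u\le C(1+h^{-1}\|\eta\|_\alpha)\le Ch^{-1/3}.
\]
If $m=4$, then $\|u\|_{2-\alpha}\le C(1+h^{-1}\|\eta\|_\infty)\le Ch^{-1/2}$. Interpolating with $\|u\|_\alpha\le C$, we get $\Lip u\le Ch^{-1/4}$.

\textit{Step 3: The scheme {\rm(LS)}.}
Let $\rho_t=\rho+t\eta$ and $U_0=-h^{-1}\Gamma*(\chi_F-\chi_E)$. Since $X$ preserves volume,
\[
U_0=-\frac1h\int_0^1S_{\rho_t}\eta\,dt .
\]
By \eqref{layer}, $\Lip U_0\le Ch^{-1}\|\eta\|_\alpha\le Ch^{-1/3}$. We define
\[
q=(U_0+h^{-1}S_{\rho'}\eta)\circ X_{\rho'},\qquad\cR=\Lambda_{\rho'}q .
\]
We integrate by parts in $t$, which is legitimate because $\nabla\Gamma$ is locally integrable, and obtain
\[
q=-\frac1h\int_0^1t\,q_t\,dt,\qquad q_t=\Big(\Div S_{\rho_t}\big(\eta^2\,\pa_rX(\cdot,\rho_t)\big)\Big)\circ X_{\rho'} .
\]
For $t<1$, the point $X_{\rho'}(y)$ lies outside $\overline{E_{\rho_t}}$ if $\eta(y)>0$, and inside $E_{\rho_t}$ if $\eta(y)<0$. If $\eta(y)=0$, it lies on $\pa E_{\rho_t}$ at a point where the density vanishes, so there is no jump. By \eqref{layer}, the $C^\alpha$ norm of $q_t$ is at most $C\|\eta^2\|_\alpha$ on each of the sets $\{\eta\ge0\}$ and $\{\eta\le0\}$. A geodesic joining a point of one set to a point of the other meets both. Hence the same bound holds on $M$, and
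\[
\|\cR\|_\gamma\le C\|q\|_\alpha\le Ch^{-1}\|\eta\|_\infty\|\eta\|_\alpha\le C\omega(\eta).
\]
By its definition $q$ depends continuously on $\rho'$ in the uniform norm, so (i) follows from \eqref{weakcont}.

Finally, \eqref{euler} reads $\eta/h+\Lambda_{\rho'}(\kappa'-q)=0$. Testing with $1$ gives $\int_M\eta=0$, that is, $|F|=|E|$. Thus $\eta=\Lambda_{\rho'}(S_{\rho'}\eta\circ X_{\rho'})$, and $z=\kappa'-U_0\circ X_{\rho'}$ satisfies $\Lambda_{\rho'}z=0$. By Lemma \ref{lem:op}(ii), $z\in C^{1,\alpha}$. Therefore $D_F(z)=0$ and $z$ is constant.
\end{proof}

\section{A single time step: critical sets are minimizers}

\begin{proposition}\label{prop:min}
There is $\delta_0>0$, depending only on $\varphi$, $M$ and $K_0$, with the following property. Let $\delta\le\delta_0$ and $R>0$, and let $h$ be small depending on $\delta$ and $R$. If an $R$-step satisfies \eqref{euler}, then $F=E_{\rho'}$ is the unique minimizer of $\cF_h(\cdot,E_\rho)$ among all admissible sets.
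\end{proposition}

\begin{proof}
By \eqref{etasmall}, $F$ is admissible for small $h$. Let $G$ be admissible with $\cF_h(G,E)\le\cF_h(F,E)$. We must show that $G=F$. Write $\cE=\cE(G;F)$ and $N=[\chi_G-\chi_F]_E$. Adding \eqref{excess} and \eqref{square}, we get
\begin{equation}\label{compare}
\cE+\frac{N^2}{2h}\le\int_{G\Delta F}|\Div Z_F-U|\,dx .
\end{equation}

\textit{Step 1: The schemes {\rm(CT)} and {\rm(KLP)}.}
We take $\delta_0\le r_0/10$. Let $|d_E(x)|\le\delta$, so that $|d_F(x)|\le2\delta$, and set $x'=\pi_{\pa F}(x)$ and $\nu=\nu_E(\pi_{\pa E}(x'))$. Since $U$ is constant along the normals to $\pa E$,
\[
\kappa_F^\varphi(x')=U(x')=U(x'+d_F(x)\nu).
\]
On the other hand, $x=x'+d_F(x)\nu_F(x')$ and $|\nu_F(x')-\nu|\le C\|\eta\|_{C^1}$. By Lemma \ref{lem:step} and \eqref{etasmall},
\[
\|\eta\|_{C^1}\Lip U\le C(R)h^{\alpha/m}\le1
\]
for small $h$. With \eqref{divZ}, this gives $|\Div Z_F-U|\le C_2|d_F|$ on $G\Delta F$. The constant $C_2$, and all constants in the rest of this step, depend only on $\varphi$, $M$ and $K_0$.

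Let $I=\int_{G\Delta F}|d_F|\,dx$. We have $|G\Delta F|\le Ct+I/t$ for all $t>0$, and hence $|G\Delta F|^2\le CI$. A test function $f$ in the definition of $W_1$ satisfies $D_E(f)\le C$, and $|f-f\circ\pi_{\pa E}|\le\delta$ on $G\Delta F$. Therefore
\[
W_1(G;F)^2\le CN^2+C\delta^2I .
\]
We apply Lemma \ref{lem:interp} with $K=1$ and $\eps=1/(4C_2)$. This is possible if $\delta_0$ is small, because $|G\Delta F|\le C\delta$. After reducing $\delta_0$ again, we absorb the term $C\delta^2I$ and obtain
\[
C_2I\le\tfrac12\cE+CN^2 .
\]
For small $h$, inequality \eqref{compare} now forces $\cE=N=0$. Hence $I=0$ and $G=F$.

\textit{Step 2: The scheme {\rm(LS)}.}
Constants may now depend on $R$. Let $K=h^{-1/3}$. Since $U=\kappa_F^\varphi$ on $\pa F$, $\Lip U\le CK$ and $K\|\eta\|_\infty\le C$, we have $|U|\le C$ on $\pa F\cup\overline{E\Delta F}$. Outside this set $U$ is harmonic, and its limit at infinity equals its mean over every large sphere. By the maximum principle, $|U|\le C$ in $\R^n$. With \eqref{divZ}, we conclude that
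\[
|\Div Z_F-U|\le C_3\min\{K|d_F|,1\}\quad\text{in }\R^n .
\]
Next, $h^{-1}d^2(F;E)=-\int U(\chi_F-\chi_E)\,dx\le C$, so that $\cF_h(G,E)\le C$. It follows that $P_\varphi(G)\le C$ and $N\le C\sqrt h$. We use the mollification of $\chi_G-\chi_F$ at scale $\lambda=h^{1/3}$ as a test function, and find
\[
|G\Delta F|\le C\lambda+C\lambda^{-1/2}N\le Ch^{1/3}.
\]
So Lemma \ref{lem:interp} applies with $\eps=1/(2C_3)$ when $h$ is small. Since $W_K(G;F)\le N$, the right side of \eqref{compare} is at most $\frac12\cE+Ch^{-2/3}N^2$. For small $h$ this forces $\cE=N=0$, and then \eqref{interp} gives $G=F$.
\end{proof}

\section{The iteration procedure}

It remains to solve \eqref{euler} repeatedly, with bounds independent of $h$. For a finite sequence $w=(w_0,\dots,w_N)$ we set
\[
\pa_hw_k=\frac{w_k-w_{k-1}}h,\qquad\tn w=\max_{0\le k\le N}\|w_k\|_{2+\alpha}+\max_{1\le k\le N}\|\pa_hw_k\|_\gamma .
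\]
By \eqref{holder} with $t=Nh$,
\begin{equation}\label{timeholder}
\|w_k-w_0\|_{C^s}\le C(Nh)^{(2+\alpha-s)/m}\,\tn w\qquad(0\le s\le2).
\end{equation}

\begin{lemma}\label{lem:schauder}
Let $\rho_*\in\cC$ and $\cA=\cA_{\rho_*}$. There are $C_0\ge1$ and $\tau_0>0$, depending on $\rho_*$, such that
\begin{equation}\label{schauder}
\tn w\le C_0\Big(\|w_0\|_{2+\alpha}+\max_{1\le k\le N}\|\pa_hw_k+\cA w_k\|_\gamma\Big)\qquad\text{whenever }Nh\le\tau_0 .
\end{equation}
Moreover, $1+h\cA:C^{2,\alpha}\to C_*^\gamma$ is an isomorphism for $0<h\le\tau_0$.
\end{lemma}

\begin{proof}
\textit{Step 1: Smooth coefficients.}
Let $\rho\in\cC$ be smooth and $f_k=\pa_hw_k+\cA_\rho w_k$. We claim that
\begin{equation}\label{frozen}
\tn w\le C\big(\|w_0\|_{2+\alpha}+\max_k\|f_k\|_\gamma\big)+C(\rho)\max_k\|w_k\|_{1+\alpha},
\end{equation}
where the first constant does not depend on $\rho$.

The principal symbol $a(x,\xi)$ of $\cA_\rho$ is homogeneous of degree $m$ and satisfies $a\ge c|\xi|^m$. This bound, and the bounds for its $\xi$-derivatives on $|\xi|=1$, are uniform in $\rho\in\cC$. Let $\theta$ belong to a fixed partition of unity, and regard $z_k=\theta w_k$ as a function on $\R^{n-1}$. We extend $a$ to all $x\in\R^{n-1}$ with the same bounds, and modify it for $|\xi|<1$ so that it is smooth and positive. Then
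\[
\pa_hz_k+a(x,D)z_k=g_k,\qquad\|g_k\|_\gamma\le C\|f_k\|_\gamma+C(\rho)\|w_k\|_{1+\alpha}.
\]
Let $\Delta_j=\zeta(2^{-j}D)$, $j\ge1$, be the Littlewood--Paley blocks, with $\zeta$ supported in $\{1/2\le|\xi|\le2\}$. Fix $j$ and a point $x_0$, and put
\[
Q_l(\xi)=\zeta(2^{-j}\xi)\,(1+ha(x_0,\xi))^{-l},\qquad\lambda=h2^{jm}.
\]
Each derivative of $Q_l(2^j\,\cdot)$ costs at most a constant times $1+l\min\{\lambda,1\}$. Hence, for a small $c>0$, the functions $(1+c\lambda)^lQ_l(2^j\,\cdot)$ are bounded in $C_c^\infty$, uniformly in $j,l,h,x_0$ and $\rho$.

We apply the discrete Duhamel formula for $a(x_0,D)$ and evaluate at $x_0$. Since $a(x_0,D)v$ and $a(x,D)v$ agree at $x_0$ for every $v$, the result is
\[
\Delta_jz_k(x_0)=Q_k(D)z_0(x_0)+h\sum_{i=1}^k\Big(Q_{k-i+1}(D)g_i+[a(x,D),Q_{k-i+1}(D)]z_i\Big)(x_0).
\]
By the symbolic calculus, the symbol of $(1+c\lambda)^l[a(x,D),Q_l(D)]$ is bounded in $S^{m-1}_{1,0}$. Outside $\{2^{j-2}\le|\xi|\le2^{j+2}\}$ it is $O(2^{-jq})$ in $S^{-q}_{1,0}$ for every $q$. These two bounds depend on $\rho$. As $\gamma+m-1=1+\alpha$, the $i$-th summand is bounded by
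\[
(1+c\lambda)^{-(k-i+1)}\,2^{-j\gamma}\big(C\|g_i\|_\gamma+C(\rho)\|z_i\|_{1+\alpha}\big).
\]
Since $h\sum_{l\ge1}(1+c\lambda)^{-l}=2^{-jm}/c$, the quantity $2^{j(2+\alpha)}|\Delta_jz_k(x_0)|$ is bounded by the right side of \eqref{frozen}. The low frequency block is bounded by $C\|w_k\|_{1+\alpha}$. Finally, $\|\pa_hw_k\|_\gamma\le\|f_k\|_\gamma+C\|w_k\|_{2+\alpha}$. This proves \eqref{frozen}.

\textit{Step 2: Approximation.}
The operator norm of $\cA-\cA_\rho$ is at most $C\|\rho-\rho_*\|_{C^2}$. We fix a smooth $\rho$ so close to $\rho_*$ that this difference can be absorbed in \eqref{frozen}. We then use \eqref{timeholder} to absorb the last term of \eqref{frozen}, by taking $\tau_0$ small. This gives \eqref{schauder} for every operator on the segment from $\cA_\rho$ to $\cA$.

The case $N=1$, $w_0=0$ shows that $1+h\cA'$ is bounded below, uniformly for $\cA'$ on this segment. The operator $1+h\cA_\rho$ is elliptic with positive principal symbol. So it has index zero, and is therefore invertible. The method of continuity concludes the proof.
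\end{proof}

\begin{proposition}\label{prop:iter}
Let $\rho_*\in\cC\cap C^{2,\alpha}$ and $\tilde R>0$. There are positive constants $R,\eps,\tau,h_0,C_*$ such that the following hold whenever $\|\rho_0-\rho_*\|_{2+\alpha}\le\eps$, $h\le h_0$ and $Nh\le\tau$.
\begin{enumerate}
\item[(i)] There is a sequence $\rho=(\rho_0,\dots,\rho_N)$ in $\cC$, with $\tn\rho\le R$, such that every pair $(\rho_{k-1},\rho_k)$ satisfies \eqref{euler}.
\item[(ii)] For every sequence $\tilde\rho$ in $\cC$ with $\|\tilde\rho_k\|_{2+\alpha}\le\tilde R$,
\begin{equation}\label{stab}
\tn{\rho-\tilde\rho}\le C_*\Big(\|\rho_0-\tilde\rho_0\|_{2+\alpha}+\max_k\omega(\rho_k-\rho_{k-1})+\max_k\|\pa_h\tilde\rho_k+\cN(\tilde\rho_k)\|_\gamma\Big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cA$, $C_0$ and $\tau_0$ be as in Lemma \ref{lem:schauder}, and set $R=C_0(\|\rho_*\|_{2+\alpha}+2C_1+2)$. Choose $\eps_1>0$ such that $\eps_1R\le1$, $C_0C_1\eps_1\le1/4$, and the ball $\{\|\rho-\rho_*\|_{C^2}\le\eps_1\}$ lies in $\cC$. By \eqref{timeholder}, we can choose $\eps\le1$ and $\tau\le\tau_0$ so that every sequence starting at $\rho_0$ with $\tn\rho\le R$ stays in this ball up to time $\tau$.

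\textit{Step 1: Existence.}
Suppose that $\rho_0,\dots,\rho_{k-1}$ have been constructed, and let
\[
\mathcal K=\{\rho'\in C^{2,\alpha}(M):\ \tn{(\rho_0,\dots,\rho_{k-1},\rho')}\le R\}.
\]
This set contains $\rho_{k-1}$, is convex, and is compact in $C^2$. For $\rho'\in\mathcal K$ the pair $(\rho_{k-1},\rho')$ is an $R$-step, so we can define $\rho''\in C^{2,\alpha}$ by
\begin{equation}\label{fixed}
\frac{\rho''-\rho_{k-1}}h+\cA\rho''=\cA\rho'-\cN(\rho')+\cR(\rho_{k-1},\rho').
\end{equation}
By \eqref{N1} and Lemma \ref{lem:step}(i), the right side has norm at most $2C_1+1$ in $C_*^\gamma$ if $h_0$ is small. For the same reason, $\|\pa_h\rho_i+\cA\rho_i\|_\gamma\le2C_1+1$ for $1\le i<k$. Applying \eqref{schauder} to the whole sequence $(\rho_0,\dots,\rho_{k-1},\rho'')$, we find that $\rho''\in\mathcal K$.

By \eqref{weakcont} and Lemma \ref{lem:step}(i), equation \eqref{fixed} is preserved under $C^2$ limits in $\mathcal K\times\mathcal K$. So the map $\rho'\mapsto\rho''$ has closed graph, and is continuous because $\mathcal K$ is compact. Schauder's theorem gives a fixed point $\rho_k$, which solves \eqref{euler}.

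\textit{Step 2: Stability.}
The difference $e=\rho-\tilde\rho$ satisfies
\[
\pa_he_k+\cA e_k=\cR(\rho_{k-1},\rho_k)-\big(\pa_h\tilde\rho_k+\cN(\tilde\rho_k)\big)-\big(\cN(\rho_k)-\cN(\tilde\rho_k)-\cA e_k\big).
\]
The first term on the right is estimated by Lemma \ref{lem:step}(ii). By \eqref{N2} and \eqref{timeholder}, the last term is bounded in $C_*^\gamma$ by
\[
C_1\eps_1\tn e+C(1+\tilde R)\big(\|e_0\|_{2+\alpha}+\tau^{\alpha/m}\tn e\big).
\]
After reducing $\tau$, the terms containing $\tn e$ are absorbed in \eqref{schauder}, and \eqref{stab} follows.
\end{proof}

\section{Existence of regular solutions}

\begin{theorem}\label{thm:exist}
Let $E_0\subset\R^n$ be a bounded open set of class $C^{2,\alpha}$. In each of the cases \eqref{SD} and \eqref{MS} there are $T>0$ and a $C^{2,\alpha}$-solution of \eqref{flow} on $[0,T]$ starting from $E_0$. It is obtained as a limit of discrete flows.
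\end{theorem}

\begin{proof}
Write $E_0=E_{\rho_0}$ with $\rho_0\in\cC$, apply Proposition \ref{prop:iter} with $\rho_*=\rho_0$, and let $T=\tau/2$. By Proposition \ref{prop:min}, the sets $E_{\rho_k}$ form a discrete flow if $\delta\le\delta_0$ and $h$ is small. The piecewise affine interpolants of $(\rho_k)$ are bounded in $C^{2,\alpha}$, and are uniformly Lipschitz in time with values in $C_*^\gamma$. By \eqref{holder} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];C^2)$ to a map $\bar\rho$ with values in $\cC$ that is bounded in $C^{2,\alpha}$. The piecewise constant interpolants have the same limit. Using \eqref{weakcont} and Lemma \ref{lem:step}(i), we pass to the limit in \eqref{euler} and obtain $\pa_t\bar\rho+\cN(\bar\rho)=0$.
\end{proof}

\section{Convergence to the global solution}

We now prove the main theorem. Convergence of sets refers to the height functions of Definition \ref{def:sol}.

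\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $\{E_t\}_{t\in[0,T]}$ be a $C^{2,\alpha}$-solution of \eqref{flow}. Consider the scheme {\rm(CT)} in the case of surface diffusion, and either {\rm(KLP)} or {\rm(LS)} in the case of the Mullins--Sekerka flow. There is $\delta_0>0$ such that the following hold for every $\delta\in(0,\delta_0]$.
\begin{enumerate}
\item[(i)] For all sufficiently small $h$, the scheme starting from $E_0$ has exactly one minimizer at each step $k\le T/h$.
\item[(ii)] For every $\beta\in(0,\alpha)$, we have $E_t^h\to E_t$ in $C^{2,\beta}$ as $h\to0$, uniformly in $t\in[0,T]$.
\item[(iii)] Suppose that the solution is smooth on $[0,T]$, and let $\beta\in(0,1)$. Then, for small $h$,
\[
\pa E_t^h=\{x+\psi_t^h(x)\nu_{E_t}(x):x\in\pa E_t\},\qquad\sup_{t\in[0,T]}\|\psi_t^h\|_{C^{2,\beta}(\pa E_t)}\le Ch,
\]
where $C$ depends only on $\varphi$, $\beta$ and the solution.
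\end{enumerate}
In particular, a $C^{2,\alpha}$-solution is determined by its initial set.
\end{theorem}

\begin{proof}
Cover $[0,T]$ by finitely many overlapping compact intervals $J$ as in Definition \ref{def:sol}, each with its own $M$ and $K_0$. Let $\delta_0$ be the smallest of the corresponding constants in Proposition \ref{prop:min}. It does not depend on the H\"older exponent. From now on we use the previous sections with $\beta$ in place of $\alpha$, so that $\gamma=2+\beta-m$.

\textit{Step 1: Convergence on one interval.}
On $J$, the map $\bar\rho$ is continuous in $C^{2,\beta}$ by interpolation. By \eqref{N2}, $\cN(\bar\rho)$ is continuous in $C_*^\gamma$. Hence the sequence $\tilde\rho_k=\bar\rho(kh)$ satisfies
\begin{equation}\label{trunc}
\pa_h\tilde\rho_k+\cN(\tilde\rho_k)=\frac1h\int_{(k-1)h}^{kh}\big(\cN(\bar\rho(kh))-\cN(\bar\rho(t))\big)\,dt\longrightarrow0\quad\text{in }C_*^\gamma,
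\end{equation}
uniformly in $k$. Let $\tilde R=\max_J\|\bar\rho\|_{2+\beta}+1$. The set $\bar\rho(J)$ is compact in $C^{2,\beta}$. We cover it by finitely many balls with centers $\rho_*\in\bar\rho(J)$ and radii $\eps/2$, where $\eps=\eps(\rho_*,\tilde R)$ is given by Proposition \ref{prop:iter}. Let $\tau$ be the smallest of the corresponding times.

Suppose that, at some grid time in $J$, the height function of the discrete flow differs from $\bar\rho$ by $o(1)$ in $C^{2,\beta}$. For small $h$, Proposition \ref{prop:iter}(i) continues it for $\lfloor\tau/h\rfloor$ steps, or until the end of $J$. By Proposition \ref{prop:min}, each new set is the unique minimizer of its step. By \eqref{stab}, \eqref{omega} and \eqref{trunc}, the error remains $o(1)$ during these steps. After at most $2|J|/\tau+1$ repetitions we reach the end of $J$.

\textit{Step 2: Passing to the next interval.}
The error vanishes at $t=0$, so Step 1 gives convergence on the first interval for every $\beta<\alpha$. Consider a grid time in the overlap with the next interval. A change of reference hypersurface preserves $C^1$ convergence and bounds in $C^{2,\beta}$. By interpolation, it preserves the property of converging in $C^{2,\beta}$ for every $\beta<\alpha$. So Step 1 applies again, and (i) and (ii) follow by induction.

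\textit{Step 3: The rate.}
If the solution is smooth, the quantity in \eqref{trunc} is $O(h)$. On one of the blocks of steps used above, let $e=\rho-\tilde\rho$, so that $\tn e\le C$. By \eqref{holder}, the increment $\eta_k=\rho_k-\rho_{k-1}$ satisfies
\[
\|\eta_k\|_{C^s}\le Ch+Ch^{(2+\beta-s)/m}\,\tn e\qquad(0\le s\le2).
\]
Inserting this in the definition of $\omega$ gives $\omega(\eta_k)\le Ch+Ch^{\beta/m}\tn e$. For small $h$ the second term is absorbed in \eqref{stab}. Thus $\tn e$ is at most a constant times the sum of $h$ and the error at the beginning of the block.

It remains to compare errors in different coordinates. Consider two smooth systems of collar coordinates, translated along the fibers so that the smooth hypersurface $\pa E_t$ is the zero section in both. The transition map has the form $(y,r)\mapsto(\Theta(y,r),r\,g(y,r))$, with $\Theta$ and $g$ smooth. It takes the graph of a small function $e$ to the graph of $(e\,g(\cdot,e))\circ\Theta(\cdot,e)^{-1}$, whose $C^{2,\beta}$ norm is at most $C\|e\|_{2+\beta}$.

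The number of blocks is bounded independently of $h$, so the error is $O(h)$ at all grid times. Between grid times $\bar\rho$ changes by $O(h)$. A last change to normal coordinates around $\pa E_t$ proves (iii).
\end{proof}

\begin{remark}
The proofs also apply in a flat torus, and in a bounded smooth connected container $\Omega$ with the relative perimeter, provided that $\overline{E_t}\subset\Omega$. There are three changes. The kernel $\Gamma$ is replaced by the periodic or Neumann Green function, which differs from it by a smooth kernel near the interface. The condition of zero flux at infinity is replaced by periodicity or the Neumann condition. The Sobolev inequality in Lemma \ref{lem:interp} acquires an $L^1$ term, which is absorbed because $v_0$ is small.
\end{remark}

\section{The schemes without the constraint}

It is observed in \cite{CFJK} that, in the flat torus, a strip of volume $1/2$ and its complement both minimize the unconstrained Cahn--Taylor functional. We show that in $\R^n$ a set at distance zero can have strictly smaller perimeter. Then no choice of minimizers makes the scheme consistent.

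\begin{theorem}\label{thm:counter}
For every $n\ge2$ and every $\varphi$ there are a bounded open smooth set $E_0$ and a bounded set $F$ such that
\begin{equation}\label{counter}
P_\varphi(F)<P_\varphi(E_0),\qquad\int_{\R^n}f\circ\pi_{\pa E_0}\,(\chi_F-\chi_{E_0})\,dx=0\quad\text{for all }f\in L^1(\pa E_0).
\end{equation}
Consequently, if $E_t$ is the solution of \eqref{flow} starting from $E_0$, there are $c,t_0>0$ such that every discrete flow of {\rm(CT)} or {\rm(KLP)} with $\delta=\infty$ satisfies $|E_t^h\Delta E_t|\ge c$ at all times $t\in[h,t_0]$ at which it is defined.
\end{theorem}

\begin{proof}
\textit{Step 1: A periodic configuration.}
Write $\R^n=\R^2\times\R^{n-2}$, and let $\bar\varphi$ be the mean of $\varphi$ over the unit circle of $\R^2$. By averaging over rotations, we can choose orthonormal axes in $\R^2$ with $\varphi(e_1)+\varphi(e_2)\le2\bar\varphi$. In polar coordinates $(s,\theta)$, write the square $[-1,1]^2$ as $\{s\le b(\theta)\}$. For $a=9/10$ and $0<\eps<1/10$, define
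\begin{align*}
A&=\{a-\eps<s<a+\eps\},\\
A'&=\{s^2<a^2-(a-\eps)^2\}\cup\{b^2-(a+\eps)^2+a^2<s^2\le b^2\}.
\end{align*}
Let $E^\infty=(A+2\mathbb Z^2)\times\R^{n-2}$ and $F^\infty=(A'+2\mathbb Z^2)\times\R^{n-2}$.

In each square, the fibers of $\pi_{\pa E^\infty}$ are the radial segments $\{0<s<a\}$ and $\{a<s<b(\theta)\}$. On each of these segments, $A$ and $A'$ have the same measure with respect to $s\,ds$.

We compare the perimeters per square and per unit volume of $\R^{n-2}$. As $\eps\to0$, that of $E^\infty$ tends to $4\pi a\bar\varphi$. The boundary of $F^\infty$ in a square consists of a shrinking circle and of a curve that converges to the boundary of the square in the Lipschitz norm. So its perimeter tends to
\[
4(\varphi(e_1)+\varphi(e_2))\le8\bar\varphi<4\pi a\bar\varphi .
\]
We fix $\eps$ so small that the strict inequality persists.

\textit{Step 2: Truncation.}
Let $L$ be an odd integer and $Q=(-L,L)^n$. Choose a bounded open smooth set $E_0$ that coincides with $E^\infty$ in $(-L-4,L+4)^n$, and put
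\[
F=(F^\infty\cap Q)\cup(E_0\setminus Q).
\]
In $Q$ the projections onto $\pa E_0$ and $\pa E^\infty$ agree, and $Q$ is a union of fibers up to a null set. This gives the identity in \eqref{counter}. By Step 1,
\[
P_\varphi(F)\le P_\varphi(E_0)-cL^n+CL^{n-1},
\]
which gives the inequality in \eqref{counter} for large $L$.

\textit{Step 3: Inconsistency.}
Since $d(F;E_0)=0$, the first step satisfies $P_\varphi(E_h^h)\le P_\varphi(F)$. The perimeter does not increase at later steps. By lower semicontinuity, there is $c>0$ such that $|G\Delta E_0|\ge2c$ whenever $P_\varphi(G)\le P_\varphi(F)$. It suffices to take $t_0$ such that $|E_t\Delta E_0|\le c$ for $t\le t_0$.
\end{proof}

\appendix
\section{}

In this appendix we prove Lemma \ref{lem:op}. We use the maximum principle and the $W^{2,q}$ estimates for strong solutions, as in \cite[Chapter 9]{GT}.

\begin{proof}[Proof of Lemma \ref{lem:op}]
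\textit{Step 1: Proof of {\rm(i)} for $m=4$.}
Here $\Lambda_\rho u=-\Div_M(G(\cdot,\rho,\nabla\rho)\nabla u)$, with $G$ smooth and positive definite. The estimates follow because multiplication by a $C^1$ function is bounded on $C_*^{\alpha-1}$.

\textit{Step 2: Proof of {\rm(i)} for $m=3$.}
Take $\theta\in C_c^\infty((-r_M,r_M))$ with $\theta(0)=1$ and $|\theta'|\le3/(2r_M)$. The map $X(y,r)\mapsto X(y,r+\theta(r)\rho(y))$, extended by the identity, is a $C^2$ diffeomorphism $\Phi_\rho$ of $\R^n$. It transforms the Laplace equation into
\[
\cL_\rho U:=\Div(G_\rho\nabla U)=0 .
\]
The matrices $G_\rho$ are uniformly elliptic and bounded in $C^1$, they equal $I$ outside the collar, and $\|G_\rho-G_{\tilde\rho}\|_{C^1}\le C\|\rho-\tilde\rho\|_{C^2}$.

We consider solutions that are continuous in $\R^n$ and that, near infinity, are bounded and harmonic with zero flux through large spheres. Such a function tends at infinity to its mean over large spheres. So the Dirichlet problem in $\R^n\setminus M$ has at most one solution of this kind. The minimizer in \eqref{MS}, composed with $\Phi_\rho$, is of this kind when the datum is Lipschitz.

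Let $s=\operatorname{dist}(\cdot,M)$, and let $g$ be supported in the collar with $|g|\le s^{\alpha-2}$. We claim that the problem $\cL_\rho W=g$ in $\R^n\setminus M$, $W=0$ on $M$, has a solution with
\begin{equation}\label{weighted}
|W|+s|\nabla W|\le Cs^\alpha\quad\text{in the collar}.
\end{equation}
Indeed, $\cL_\rho s^\alpha\le-cs^{\alpha-2}$ in a fixed strip $\{0<s<s_0\}$. Truncating $g$ and using this barrier, we solve the Dirichlet problem in the strip with $|W|\le Cs^\alpha$. Scaled interior estimates give the gradient bound. We multiply this solution by a cutoff. The equation left to solve has a bounded, compactly supported right side, and its variational solution is Lipschitz by the energy and $W^{2,q}$ estimates. This proves \eqref{weighted}.

Let now $\|u\|_\alpha\le1$. Mollification at scale $s$ gives an extension of $u$, supported in the collar, whose $j$-th derivatives are $O(s^{\alpha-j})$ for $j=1,2$. By \eqref{weighted}, the solution of $\cL_\rho U_\rho=0$ with datum $u$ satisfies $|\nabla U_\rho|\le Cs^{\alpha-1}$. Since $U_\rho\circ\Phi_\rho^{-1}$ is harmonic, we also have $|\nabla^2U_\rho|\le Cs^{\alpha-2}$. Applying \eqref{weighted} to the equation $\cL_\rho(U_\rho-U_{\tilde\rho})=(\cL_{\tilde\rho}-\cL_\rho)U_{\tilde\rho}$, we obtain
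\[
|\nabla(U_\rho-U_{\tilde\rho})|\le C\|\rho-\tilde\rho\|_{C^2}\,s^{\alpha-1}.
\]
For $f\in C^\infty(M)$ we define
\[
\langle\Lambda_\rho u,f\rangle=\int_{\R^n}G_\rho\nabla U_\rho\cdot\nabla\tilde f\,dx,
\]
where $\tilde f$ is any Lipschitz extension of $f$ supported in the collar. The value does not depend on the extension, and it agrees with the original definition when $u$ is Lipschitz. By the trace theorem for weighted Sobolev spaces \cite{MR}, mollification at scale $s$ gives an extension with $\int s^{\alpha-1}|\nabla\tilde f|\,dx\le C\|f\|_{B^{1-\alpha}_{1,1}}$. Since $C_*^{\alpha-1}$ is the dual of $B^{1-\alpha}_{1,1}$, both estimates in (i) follow.

\textit{Step 3: Proof of {\rm(ii)}.}
The Lax--Milgram lemma gives a solution $u$ of finite energy, and truncation shows that $\|u\|_\infty\le\|g\|_\infty$. If $m=4$, the stated bound follows from the $W^{2,q}$ estimates with $q$ large. If $m=3$, then $\int_M(g-u)=0$ and the harmonic extension of $u$ is $S_\rho(g-u)$ plus a constant. This gives first $\|u\|_\alpha\le C\|g\|_\infty$, and then $\|u\|_{1+\alpha}\le C\|g\|_\alpha$ by \eqref{layer}.

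For uniqueness, let $u\in C^\alpha$ satisfy $u+\Lambda_\rho u=0$. Let $v$ be the solution just constructed of $v+\Lambda_\rho v=u$, and let $u_i$ be smooth functions converging to $u$ in $C^{\alpha/2}$. By symmetry,
\[
\int_Mu_iu=\int_Mu_iv+D_{E_\rho}(u_i,v).
\]
We have $u_i+\Lambda_\rho u_i\to0$ in $C_*^{2+\alpha/2-m}$, and $v\in C^s$ for some $s>m-2-\alpha/2$. So the right side tends to zero, and $u=0$.
\end{proof}

\end{document}
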